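# An Optimal Quantum Capon Beamformer for TomoSAR: The Whole Vertical Profile at Square-Root Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Capon beamformer resolves the layers of a radar resolution cell through a quadratic form of the inverse covariance matrix. Its recent quantum realization runs a separate circuit for each height. We show that the heights, and the repetitions needed for accuracy, can share their accesses to the data. Given a circuit that amplitude-encodes $L=\mathcal O(N)$ looks from $N$ tracks, we estimate the Capon power at $M\le N$ heights to relative error $\varepsilon$ with

$$\widetilde\Theta\Big(\sqrt{MN\kappa/\varepsilon}+\sqrt{M\kappa}/\varepsilon\Big)$$

calls to that circuit, where $\kappa$ is the condition number bound set by diagonal loading. We prove both the upper and the lower bound. They also match for any number of looks when there is a single height or the accuracy is fixed. For a full profile at fixed loading and $\varepsilon\ge1/N$, the cost falls from $\widetilde{\mathcal O}(N^2/\varepsilon)$ with the best existing solvers to $\widetilde\Theta(N^{3/2}/\sqrt\varepsilon)$.

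**Index Terms.** SAR tomography (TomoSAR), Capon beamforming, minimum variance distortionless response (MVDR), quantum singular value transformation (QSVT), query complexity.

## I. Introduction

Synthetic aperture radar tomography (TomoSAR) turns a stack of $N$ acquisitions into a vertical power profile for each pixel. The Capon estimator [1] is widely used for this purpose because it separates layers that Fourier beamforming merges. Forest parameters are read from the shape of the profile, so the power is needed at many heights and with small relative error.

Petropoulos et al. [2] recently gave a quantum Capon beamformer. It inverts a block-encoded covariance by QSVT [3] and reads out one height by a Hadamard test. Variable-time amplitude estimation [4] lowers its dependence on the condition number. The cost of either method is proportional to the number of heights $M$ and to $1/\varepsilon$.

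Neither factor is removed by known general results. Gradient methods estimate $M$ observables at $\sqrt M$ times the cost of one [5], but the Capon denominator is nonlinear in the covariance. For nonlinear functionals, the joint dependence on dimension and accuracy is unsettled even for the von Neumann entropy. There, the best bounds are $\widetilde{\mathcal O}(N/\varepsilon)$ [6] and $\widetilde\Omega(N/\sqrt\varepsilon+1/\varepsilon)$ [7]. Lower bounds of this kind combine sample bounds [7], [8] with sample-to-query lifting [9], [10], so they stop at the square root of the sample complexity.

In this work, we access the data through a circuit that prepares the amplitude-encoded looks. Such a circuit is a standard source of the trace-normalized block encoding considered in [2]. Amplitude encoding is also the format used in quantum image formation [11]. The contributions are:

- A beamformer whose query cost grows as $\sqrt{M/\varepsilon}$ rather than $M/\varepsilon$ over a wide parameter range. It holds for arbitrary baselines and guarantees relative error at every requested height (Theorem 1).
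- A lower bound that matches it jointly in tracks, heights, loading and accuracy (Theorem 2).
- A lifting lemma for exponentially small biases, which takes the lower bound past the square root of the sample complexity (Lemma 4).

The results concern query complexity, and no simulations are reported. Tildes hide polylogarithmic factors, $\log$ has base 2, and a bar denotes entrywise conjugation.

## II. The Capon Spectrum Problem

### A. Signal model and estimator

Let the columns of $Y\in\mathbb C^{N\times L}$ be the $L\ge N$ looks of one pixel, and let $R=YY^\dagger/L$. The steering vector $\mathbf a(s)$ for height $s$ has entries $e^{\mathrm ik_{z,p}s}$, where $k_{z,p}$ is the vertical wavenumber of track $p$. With loading factor $0<\ell\le1$, the Capon power is

$$\mathcal P(s)=\frac1{\mathbf a(s)^\dagger\big(R+\ell\,\frac{\operatorname{tr}R}{N}I\big)^{-1}\mathbf a(s)} .$$

Put $X=Y/\|Y\|_F$, $\rho=XX^\dagger$, $|a(s)\rangle=\mathbf a(s)/\sqrt N$ and $\kappa=N/\ell$. Then

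$$\mathcal P(s)=\frac{\operatorname{tr}R}{N\,q(s)},\qquad q(s)=\langle a(s)|(\rho+I/\kappa)^{-1}|a(s)\rangle\in[\tfrac12,\kappa]. \tag{1}$$

Up to a factor of two, $\kappa$ is the bound $\bar\kappa$ of [2] that loading guarantees under trace normalization.

### B. Problem statement

We are given the scale $\operatorname{tr}R$ and a black-box unitary $O$ with

$$O|\varnothing\rangle=|X\rangle=\sum_{p,l}X_{pl}|p,l\rangle ,$$

where the basis state $|\varnothing\rangle$ is orthogonal to the data space. A *query* is a controlled use of $O$, $\bar O$ or their inverses. A circuit for $O$ provides all of these at comparable cost.

Given heights $s_1,\dots,s_M$ and $0<\varepsilon\le1/4$, the task is to estimate every $\mathcal P(s_j)$ to relative error $\varepsilon$, with overall success probability at least $9/10$.

**Theorem 1.** *For any baselines and heights, the task can be solved with*

$$\widetilde{\mathcal O}\left(\sqrt{\frac{M\kappa}{\varepsilon}\Big(N+\frac1\varepsilon+\min\Big\{L,\frac M\varepsilon\Big\}\Big)}\right)$$

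*queries.*

**Theorem 2.** *Let $N$ exceed an absolute constant, and let the $M$ steering vectors be mutually orthogonal. Every quantum algorithm for the task needs*

$$\Omega\left(\frac1{\log^4N}\sqrt{\frac{M\kappa}{\varepsilon}\Big(N+\frac1\varepsilon\Big)}\right)$$

*queries in the worst case.*

Orthogonality holds for uniform baselines and $M\le N$ heights on the Rayleigh grid. The bounds match up to logarithms if any one of the following holds:

- $L=\mathcal O(N+1/\varepsilon)$;
- $M/\varepsilon=\mathcal O(N)$;
- $M=\mathcal O(1)$.

### C. Resources of existing methods

Two queries block-encode $\rho$ [3]. The circuit of [2] then costs $\widetilde{\mathcal O}(\kappa)$ queries. Its Hadamard test has mean of order $q/\kappa$, so a bright peak requires additive accuracy $\varepsilon/\kappa$.

One can do better by block-encoding $X/\sqrt N$ (see [12] and Section III-C) and applying [4] to the factor $[X,\ I/\sqrt\kappa]$. Table I compares these methods with ours.

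**Table I.** Queries up to logarithms, for $L=\mathcal O(N)$ and $\varepsilon\ge1/N$.

| Method | $M\le N$ heights | $M=N$, fixed $\ell$ |
|---|---|---|
| [2], with amplitude estimation | $M\kappa^2/\varepsilon$ | $N^3/\varepsilon$ |
| [4], applied to the covariance | $M\kappa/\varepsilon$ | $N^2/\varepsilon$ |
| [4], applied to the looks | $M\sqrt{N\kappa}/\varepsilon$ | $N^2/\varepsilon$ |
| This work, upper and lower bound | $\sqrt{MN\kappa/\varepsilon}$ | $N^{3/2}/\sqrt\varepsilon$ |

A data structure that prepares individual rows of $X$ is a stronger oracle, and Theorem 2 does not cover it. With that oracle, [4] gives $\widetilde{\mathcal O}(M\sqrt\kappa/\varepsilon)$. For the full profile in Table I, Theorem 1 improves on this bound too, by a factor $\varepsilon^{-1/2}$.

## III. Shared-Query Inversion and Readout

We first write the Capon power into the phase of a small system, which we call a *probe*. We then run many probes at once and serve all of them with the same queries.

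Savings from producing many copies at once are known for explicit circuits [13] and for state preparation from an amplitude oracle [14]. Here they come from an operator inequality for the joint Hamiltonian.

### A. The steering vector as an extra look

Work on $\mathbb C^N\oplus\mathbb C^L\oplus\mathbb C|e\rangle$, and let $E_{pl}=|p\rangle\langle l|$ map look $l$ to track $p$. For a height with steering state $|a\rangle$ and a gain $0<g\le1$, define

$$H=\sum_{p,l}X_{pl}E_{pl}+g|a\rangle\langle e|+\text{h.c.}$$

Related augmentations appear in [15], [16].

**Lemma 1.** $u:=\langle e|(I+\kappa H^2)^{-1}|e\rangle=1/(1+g^2q)$.

*Proof.* On $\mathbb C^L\oplus\mathbb C|e\rangle$, the matrix $H^2$ is the Gram matrix of the columns of $[X,\ g|a\rangle]$. By the Schur complement formula,

$$1/u=1+\kappa g^2\langle a|\big(I-X(X^\dagger X+I/\kappa)^{-1}X^\dagger\big)|a\rangle .$$

The operator in parentheses equals $\kappa^{-1}(\rho+I/\kappa)^{-1}$. ∎

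We use all gains $g^2=2^{-r}$ with $0\le r\le\lceil\log\kappa\rceil$. It suffices to estimate each $u$ to within $\varepsilon/12$. Indeed, by (1) some gain has $u\in[1/2,2/3]$, so some estimate $\hat u$ lies in $[1/4,3/4]$. For any such estimate, we output $g^2\hat u/(1-\hat u)$ as the value of $1/q$. The derivative of $\ln\frac{u}{1-u}$ is at most 6 between $u$ and $\hat u$, so the relative error is at most $e^{\varepsilon/2}-1\le\varepsilon$.

### B. Phase readout

Fix $\eta>0$. We have $\|H\|\le2$ and

$$\frac1{1+\kappa x^2}=\int\frac{e^{-|t|/\sqrt\kappa}}{2\sqrt\kappa}\,e^{-\mathrm ixt}\,dt .$$

Truncate this integral at $t_0=\mathcal O(\sqrt\kappa\log(1/\eta))$ and discretize it symmetrically. This gives a clock state $|c\rangle$ and a real diagonal contraction $S$ such that $V=e^{-\mathrm it_0S\otimes H}$ has a real matrix element $\langle c,e|V|c,e\rangle$ within $\eta/2$ of $u$.

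We use Hamiltonian simulation in the following form [3]. A block encoding of $A/\sigma$, with $A$ Hermitian, yields one of $e^{-\mathrm itA}$ to error $\delta$ with $\mathcal O(\sigma|t|+\log(1/\delta))$ controlled uses of the encoding and its inverse.

Apply this to the scalar encoded by $V$. The result is a circuit with $\mathcal O(\log(1/\eta))$ controlled uses of $V^{\pm1}$ that maps $|0\rangle$ to within $\eta$ of $e^{\mathrm iu}|0\rangle$. This circuit is the probe.

Regard each intervening unitary as an evolution of unit duration. The probe then evolves for a time $\tau=\mathcal O(\sqrt\kappa\log^2(1/\eta))$ under

$$h(t)=h_0(t)+\sum_{p,l}\big(X_{pl}\,S(t)\otimes E_{pl}+\text{h.c.}\big). \tag{2}$$

Here $h_0$ and $S$ are independent of $X$ and constant on $\mathcal O(\log(1/\eta))$ intervals. Moreover, $\|h_0\|\le\pi$, and $S(t)$ is a real diagonal contraction.

For each pair of a height and a gain, form a *bank* of $m$ probes. Give it a control register in uniform superposition over $z\in\{0,\dots,m\}$. We consider two schedules.

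- **Schedule A.** The first $z$ probes run and the others idle. The control acquires the phase $e^{\mathrm izu}$.
- **Schedule B.** The first $z$ probes run under $h$ and the others under $-\bar h$. The latter follow the conjugate trajectory, so the phase is $e^{\mathrm i(2z-m)u}$.

With $\eta=1/(100m)$, each bank ends within $0.01$ of its ideal state. For a suitable $m=\mathcal O(1/\varepsilon)$, a Fourier measurement of the ideal control state gives $u$ to within $\varepsilon/12$ with probability at least $0.95$.

Suppose that the joint state of all banks is prepared to error $0.1$. Each bank then succeeds with probability at least $0.84$, and medians over logarithmically many runs make all estimates correct together. It remains to prepare this state, which contains $n=\widetilde{\mathcal O}(M/\varepsilon)$ probes.

### C. One block encoding for all probes

Under either schedule, the joint Hamiltonian has the form

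$$\mathcal H_X(t)=\mathcal H_0(t)+\sum_{p,l}\big(X_{pl}F_{pl}(t)+\text{h.c.}\big), \tag{3}$$

with $\mathcal H_0$ and $F_{pl}$ independent of $X$. Adding up separate block encodings of the probes would give normalization $n\sqrt N$. The next lemma improves on this.

**Lemma 2.** *Let $F_{pl}=\sum_{k=1}^nS_k\otimes E_{pl}^{(k)}$, where $E_{pl}^{(k)}$ acts on probe $k$ and the $S_k$ are real diagonal contractions on ancillas and controls. Then*

$$\sum_{p,l}F_{pl}^\dagger F_{pl}\preceq n(N+n)I,\qquad \sum_{p,l}F_{pl}F_{pl}^\dagger\preceq n(L+n)I .$$

*Proof.* Expand the first sum over pairs $(k,k')$. For $k=k'$, the operator $\sum E_{pl}^\dagger E_{pl}$ is $N$ times a projector. For $k\ne k'$, the operator $\sum|l\rangle\langle p|\otimes|p\rangle\langle l|$ is a swap restricted to a subspace, so it has norm one. The second sum is treated in the same way. ∎

For Schedule A, put $\sigma=\sqrt{n(N+n)}$ and $C=\sum|p,l\rangle\otimes F_{pl}$. By Lemma 2, $C/\sigma$ is a contraction. It does not depend on the data, so its block encoding needs no query. Since

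$$\sum_{p,l}X_{pl}F_{pl}=(\langle\bar X|\otimes I)\,C$$

and $\|\mathcal H_0\|\le\pi n\le\pi\sigma$, a constant number of queries block-encodes $\mathcal H_X$ with normalization $\mathcal O(\sigma)$. Simulating each interval in turn costs

$$\widetilde{\mathcal O}\big(\sqrt{\kappa\,n(N+n)}\big) \tag{4}$$

queries in total. Thus $n\le N$ probes cost only $\sqrt n$ times as much as one.

### D. Cancellation between banks

For $n>N$, the cross terms in Lemma 2 dominate. Schedule B cancels the cross terms between different banks, but only in expectation. We therefore need a simulation whose cost depends on the actual trajectory. Its proof uses the catalyst method of Belovs and Yolcu [17].

Define

$$W_X=I-2|\phi_X\rangle\langle\phi_X|,\qquad |\phi_X\rangle=(|\varnothing\rangle-|X\rangle)/\sqrt2 .$$

This reflection costs two queries and maps $|\varnothing\rangle$ to $|X\rangle$.

**Lemma 3.** *Let $\Phi_X(t)$ evolve under (3) from a fixed state $\Phi_0$. Suppose that $\sum_{p,l}\|F_{pl}^\dagger\Phi_X(t)\|^2\le\sigma^2$ for all $X$ and all $t\le\tau$. Then $\Phi_X(\tau)$ can be prepared to error $0.1$ with $\mathcal O(1+\sigma\tau)$ queries.*

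*Proof.* Primes refer to a second input $X'$, and $W$ abbreviates $W_X\otimes I$. Set

$$x=\sigma^{-1/2}\sum_{p,l}|p,l\rangle\otimes F_{pl}^\dagger\Phi,\qquad y=\sigma^{1/2}|\varnothing\rangle\otimes\Phi .$$

The Schrödinger equation and the identity $(W_{X'}-W_X)|\varnothing\rangle=|X'\rangle-|X\rangle$ give

$$\tfrac{d}{dt}\langle\Phi'|\Phi\rangle=\mathrm i\langle x'|W'-W|y\rangle+\mathrm i\langle y'|W'-W|x\rangle .$$

Let $v(t)=\big[(x+\mathrm iWy)\oplus(Wx-\mathrm iy)\big]/\sqrt2$. Expanding with $W^2=I$ shows that the right side equals $\langle W'v'|Wv\rangle-\langle v'|v\rangle$. Also $\|v(t)\|^2=\|x\|^2+\|y\|^2\le2\sigma$.

Now regard $v$ as an $L^2$ function on $[0,\tau]$, so that $\|v\|^2\le2\sigma\tau$. Integrating shows that the families $\Phi_0\oplus Wv$ and $\Phi_X(\tau)\oplus v$, indexed by $X$, have the same Gram matrix. On any finite set of inputs, a fixed unitary $Q$ on a finite-dimensional space therefore maps the first family to the second.

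Start from $J^{-1/2}(\Phi_0^{\oplus J}\oplus v)$. In round $j$, apply $W$ to the last summand, and then apply $Q$ to the $j$-th and last summands. After $J$ rounds the vector is $J^{-1/2}(\Phi_X(\tau)^{\oplus J}\oplus v)$.

The algorithm runs these rounds with $v$ omitted. Its error is at most $2\sqrt{2\sigma\tau/J}$, which is below $0.05$ for some $J=\mathcal O(1+\sigma\tau)$. Its output is $\mathcal O(J)$-Lipschitz in $X$, and $J$ does not depend on the finite set. Taking that set to be a sufficiently fine net covers all inputs. ∎

In Schedule B, bank $b$ contributes

$$F_{pl}^{b}=\sum_z|z\rangle\langle z|\otimes\Big[\sum_{k\le z}(S\otimes E_{pl})^{(k)}-\sum_{k>z}(S\otimes E_{pl}^{\top})^{(k)}\Big].$$

Let $\varphi(t)$ be the state of a probe running under $h$. Since $\langle\bar\varphi|A^\top|\bar\varphi\rangle=\langle\varphi|A|\varphi\rangle$ for any $A$,

$$\langle F_{pl}^b\rangle=\mathbb E_z[2z-m]\,\langle\varphi|S\otimes E_{pl}|\varphi\rangle=0 .$$

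The banks remain in a product state, so all cross terms between banks in $\sum\|F_{pl}^\dagger\Phi\|^2$ vanish. By Lemma 2, each bank contributes at most $2m(L+m)+2m(N+m)$. Lemma 3 therefore applies with $\sigma^2=4n(L+m)$, and the cost is

$$\widetilde{\mathcal O}\big(\sqrt{\kappa\,n(L+m)}\big). \tag{5}$$

### E. Quantum resource analysis

Taking the smaller of (4) and (5), with $n=\widetilde{\mathcal O}(M/\varepsilon)$ and $m=\mathcal O(1/\varepsilon)$, proves Theorem 1. ∎

Schedule A is an explicit circuit. The operator $C/(n\sqrt N)$ is an average of $n$ simple contractions. Each applies $S_k$, moves a look index and creates a maximally entangled pair of track indices. Uniform singular value amplification [3] rescales this average to $C/(2\sigma)$. The circuit thus has polynomially many gates and $\widetilde{\mathcal O}(M/\varepsilon)$ qubits. For Schedule B we bound only the queries.

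## IV. Optimality

We hide one phase at each height. An accurate profile reveals a parity of these phases, while copies of the data state reveal that parity only with exponentially small bias. The algorithm must work for every admissible oracle, so we take $O=W_X$.

### A. Lifting with exponentially small bias

Reflections can be approximated using copies and a symmetric-subspace projector [18]. We use an exact, non-unitary version of this idea.

**Lemma 4.** *Let an algorithm make $T$ queries and output a sign with mean $f(X)$. Let $\nu\ge2T$, and let the vectors $\Gamma_X$ satisfy*

$$\langle\Gamma_X|\Gamma_{X'}\rangle=e^{-\nu\|X-X'\|_F^2/2}. \tag{6}$$

*Then $f(X)=\langle\Gamma_X|A|\Gamma_X\rangle$ for a fixed operator $A$ with $\|A\|\le4e^{16T^2/\nu}$.*

*Proof.* Let $r=\lfloor\nu/2T\rfloor\ge\nu/4T$. Let $\Pi$ project onto the symmetric subspace of the query register and $r$ further registers, and put

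$$Z=(1+2/r)I-(2+2/r)\Pi .$$

Then $\|Z\|=1+2/r$. Since $\langle\phi^{\otimes r}|\Pi|\phi^{\otimes r}\rangle=(I+r|\phi\rangle\langle\phi|)/(r+1)$, we have $\langle\phi_X^{\otimes r}|Z|\phi_X^{\otimes r}\rangle=W_X$ exactly.

After measurements are deferred, $f$ is a matrix element of a product of fixed contractions and $2T$ controlled reflections. Replace each reflection by $Z$, acting on its own copies of $\phi_X$ or $\bar\phi_X$. This writes $f$ as the expectation of an operator on $2Tr\le\nu$ copies of each state. Its norm is at most $(1+2/r)^{2T}\le e^{16T^2/\nu}$.

Consider the coherent state $\bigoplus_j\sqrt{e^{-\nu}\nu^j/j!}\,\phi_X^{\otimes j}$. It holds at least $2Tr$ copies with a probability that is independent of $X$ and at least $1/2$. Restrict to those sectors and rescale. This represents $f$ on the product of the coherent state and its conjugate, at the price of a factor at most 4 in norm.

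That product has Gram matrix (6). Any two families with the same Gram matrix are related by an isometry. ∎

Suppose that, for a random input with an associated sign $\varsigma$ and some $K\ge1$,

$$\mathbb E[\varsigma f]\ge\tfrac12,\qquad \big\|\mathbb E\,\varsigma\,|\Gamma_X\rangle\langle\Gamma_X|\big\|_1\le16^{-K}. \tag{7}$$

If $\nu\ge2T$, Lemma 4 gives $e^{16T^2/\nu}\ge16^K/8\ge2^K$. Hence in all cases

$$T\ge\min\{\nu/2,\ \sqrt{\nu K}/5\}. \tag{8}$$

### B. A hard family of stacks

Let $k=2\lceil\log(64N)\rceil$, and let $d$ be the largest multiple of 64 with $2k^3d\le N$. Put $M'=\min\{M,d\}$. Choose a basis of the track space that begins with $|a(s_1)\rangle,\dots,|a(s_{M'})\rangle$.

For $U_1,\dots,U_k\in\mathrm U(d)$, define

$$\mathcal U=\sum_{r=1}^k|r-1\rangle\langle r\bmod k|\otimes U_r,\qquad X=\frac k{\sqrt\kappa}(I-\mathcal U)\oplus\sqrt{1-\frac{2k^3d}\kappa}\oplus0 .$$

Since $\kappa\ge N$, this is a valid input with $\|X\|_F=1$. We require

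$$U_1\cdots U_k=D:=\operatorname{diag}(e^{\mathrm i\theta_1},\dots,e^{\mathrm i\theta_{M'}},1,\dots,1).$$

Hiding information in a product of unitaries is familiar from communication complexity [19].

Let $y>0$ solve $2\cosh y=2+k^{-2}$, so that $ky\le1$. On the first summand,

$$(\rho+I/\kappa)^{-1}=\frac{\kappa}{k^2}\big(2\cosh y-\mathcal U-\mathcal U^\dagger\big)^{-1}=\frac\kappa{2k^2\sinh y}\sum_{t\in\mathbb Z}e^{-y|t|}\,\mathcal U^t .$$

The element $\langle a(s_j)|\mathcal U^t|a(s_j)\rangle$ equals $e^{\mathrm i\theta_jt/k}$ if $k$ divides $t$, and vanishes otherwise. Summing the series gives

$$\mathcal P(s_j)=\text{const}\cdot(\cosh ky-\cos\theta_j),$$

with a known constant. The beamformer therefore determines each $\cos\theta_j$ to within $2.6\varepsilon$.

A second run, with $U_1$ replaced by $\mathrm iU_1$, determines $\sin\theta_j$ to the same accuracy. The oracle for that run is $W_X$ conjugated by a fixed unitary. The two runs give $e^{\mathrm i\theta_j}$ with error less than $4\varepsilon$.

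Let $m\le1/(4\varepsilon)$ be a positive integer, and restrict the phases to multiples of $\pi/m$. The points $e^{\mathrm i\theta}$ on this grid are at least $2/m$ apart, so rounding recovers all phases with probability at least $0.81$. The parity

$$\varsigma=\prod_{j\le M'}e^{\mathrm im\theta_j}\in\{\pm1\}$$

thus satisfies the first condition in (7), with $T$ twice the cost of the beamformer.

On this family, (6) becomes

$$\prod_{r=1}^k e^{-\beta\|U_r-U_r'\|_F^2},\qquad \beta=\frac{\nu k^2}{2\kappa}. \tag{9}$$

### C. Contraction along one link

We use standard facts about $\mathrm U(d)$ and Schur functions [20], [21]. An irreducible representation $V_\lambda$ is labeled by a nonincreasing vector $\lambda\in\mathbb Z^d$. It has character $\chi_\lambda$ and dimension $d_\lambda$. The positive entries and the negated negative entries of $\lambda$ form partitions $\lambda^+$ and $\lambda^-$. Put $|\lambda|=\|\lambda\|_1$. We need the following facts.

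- (F1) Every weight of $V_\lambda$ has $\ell_1$ norm at most $|\lambda|$.
- (F2) $V_{\lambda+\lambda'}$ occurs in $V_\lambda\otimes V_{\lambda'}$. The label of every constituent of this product is $\lambda$ plus a weight of $V_{\lambda'}$.
- (F3) Consequently, for partitions $\alpha,\alpha'$, every constituent $\mu$ of $V_\alpha\otimes\bar V_{\alpha'}$ has $\mu^+\subseteq\alpha$ and $\mu^-\subseteq\alpha'$.

Let $w(\alpha)=s_\alpha(1^d)s_\alpha(\mathrm{ex}_\beta)$. Here $\mathrm{ex}_\beta$ is the exponential specialization, which gives a single row or column of length $j$ the value $\beta^j/j!$. The Cauchy identity reads

$$e^{\beta(\operatorname{tr}U-d)}=\sum_\alpha e^{-\beta d}w(\alpha)\,\frac{\chi_\alpha(U)}{d_\alpha} .$$

Multiplying it by its conjugate gives

$$e^{-\beta\|U-I\|_F^2}=\sum_\lambda P_\lambda\,\frac{\chi_\lambda(U)}{d_\lambda}, \tag{10}$$

where $P$ is the following probability law. Draw $\alpha$ and $\alpha'$ independently from $e^{-\beta d}w$. Then draw a constituent of $V_\alpha\otimes\bar V_{\alpha'}$ with probability proportional to its dimension.

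Let $\psi=\sum_\lambda\sqrt{P_\lambda}\,\chi_\lambda$. This function is real because $P$ is invariant under duality. Define

$$c_\mu=\frac1{d_\mu}\int\psi^2\chi_\mu\,dU=\frac1{d_\mu}\sum_{\lambda,\lambda'}\sqrt{P_\lambda P_{\lambda'}}\;n^\lambda_{\mu\lambda'} ,$$

where $n^\lambda_{\mu\lambda'}$ is the multiplicity of $V_\lambda$ in $V_\mu\otimes V_{\lambda'}$.

**Lemma 5.** *There is an absolute constant $\beta_0>0$ such that $\beta=\beta_0d$ implies $c_\mu\le2^{-|\mu|}$ for all $\mu$.*

*Proof.* Put $h=d/64$. Call $\lambda$ *small* if both $\lambda^\pm$ fit in an $h\times h$ square.

*Step 1: small labels.* We show that the matrix $(n^\lambda_{\mu\lambda'})$, restricted to small $\lambda$ and $\lambda'$, has operator norm at most $8^{-|\mu|}d_\mu$.

A nonzero entry requires $V_\mu\subseteq V_\lambda\otimes\bar V_{\lambda'}$. By (F2), (F3) and the Littlewood–Richardson rule, both $\mu^\pm$ then fit in a $2h\times2h$ square. Assume that they do.

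The product of a highest-weight vector of $V_\lambda$ and a lowest-weight vector of $\bar V_{\lambda'}$ generates $V_\lambda\otimes\bar V_{\lambda'}$. It has weight $\lambda-\lambda'$, and it is fixed by the subgroup $\mathrm U(d-2h)$ acting on the middle coordinates. An intertwiner into $V_\mu$ is determined by the image of this vector.

Along a row or column of the matrix, the weights $\lambda-\lambda'$ are distinct. Every row sum and column sum is therefore at most the dimension of the $\mathrm U(d-2h)$-fixed subspace of $V_\mu$.

By the branching rule, that dimension counts interlacing chains from $\mu$ to $0$ with $2h$ steps. Such a chain is determined by its positive and negative parts, and each part is a chain of horizontal strips. The count is thus at most $s_{\mu^+}(1^{2h})s_{\mu^-}(1^{2h})$.

Restriction to $\mathrm U(d/2)\times\mathrm U(d/2)$ gives $d_\mu\ge s_{\mu^+}(1^{d/2})s_{\mu^-}(1^{d/2})$. By the hook-content formula, a box of content $c$ contributes the factor

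$$\frac{2h+c}{d/2+c}\le\frac{8h}{d}=\frac18$$

to the ratio of these two products, because $|c|<2h$. Schur's test now gives the norm bound.

*Step 2: removing long rows and columns.* For a partition $\alpha$, let $\xi$ consist of its rows longer than $h$, and let $\zeta$ consist of its columns longer than $h$. Let $a$ be the number of those columns.

Write $\alpha=\alpha^0+\alpha^1$, where $\alpha^0$ consists of the columns with index in $(a,h]$ and $\alpha^1$ consists of the others. Then $\alpha^0$ fits in the $h\times h$ square. The partition $\alpha^1$ is determined by $(\xi,\zeta)$, and it is the sum of $\zeta$ and a partition contained in $\xi$.

A column representation has dimension at most $2^d$, and a row of length $j$ has dimension at most $2^{d+j}$. There are at most $|\zeta|/h$ long columns and at most $|\xi|/h$ long rows. By (F2), $d_{\alpha^1}\le2^{65(|\xi|+|\zeta|)}$.

Apply this to $\lambda^+$ and $\lambda^-$. Call $t=(\xi^+,\zeta^+,\xi^-,\zeta^-)$ the *type* of $\lambda$, and let $|t|$ be its total number of boxes. We obtain

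$$\lambda=\lambda^0+\lambda^t,\qquad \lambda^0\text{ small},\qquad|\lambda^t|\le|t|,\qquad d_{\lambda^t}\le2^{65|t|},$$

where $\lambda^t$ depends only on $t$.

Let $\lambda$ and $\lambda'$ have types $t$ and $t'$. By (F2),

$$n^\lambda_{\mu\lambda'}\le\sum_{\tilde\mu}n^{\lambda^0}_{\tilde\mu\lambda'^0},$$

where $\tilde\mu$ runs over the constituents of $V_\mu\otimes\bar V_{\lambda^t}\otimes V_{\lambda^{t'}}$, with multiplicity. By (F1) and (F2), each has $|\tilde\mu|\ge|\mu|-|t|-|t'|$. Their dimensions sum to at most $d_\mu2^{65(|t|+|t'|)}$.

Within one type, $\lambda^0$ determines $\lambda$. Applying Step 1 to each pair of types gives

$$c_\mu\le8^{-|\mu|}\Big(\sum_t\sqrt{P(t)}\;2^{68|t|}\Big)^2, \tag{11}$$

where $P(t)$ is the probability of type $t$.

*Step 3: long rows and columns are rare.* Both specializations in $w$ are nonnegative on Schur functions. Hence the sum of $w(\alpha)$ over the partitions $\alpha$ occurring in $s_\xi s_{\xi'}$ is at most $w(\xi)w(\xi')$. Every $\alpha\supseteq\xi$ occurs in such a product for some $\xi'$. Summing over $\xi'$ gives $\Pr[\alpha\supseteq\xi]\le w(\xi)$.

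The same inequality bounds $w(\xi)$ by the product of $w$ over the rows of $\xi$, or over its columns. A row or column of length $j\ge h$ has

$$w\le\binom{d+j}{j}\frac{\beta^j}{j!}\le\delta^j,\qquad\delta=4160\,e^2\beta_0 .$$

Apply (F3) to the largest of the four partitions in $t$. This gives $P(t)\le\delta^{|t|/4}$.

At most $\binom{j+3}{3}2^j\le8^j$ types have $|t|=j$. Choose $\beta_0$ so that $\delta^{1/8}=2^{-72}$. The sum in (11) is then at most 2, so $c_\mu\le4\cdot8^{-|\mu|}\le2^{-|\mu|}$ for $\mu\neq0$. Finally, $c_0=1$. ∎

### D. Bias of the parity

Take $\beta=\beta_0d$. By (10) and Schur orthogonality, the vectors

$$\Gamma=\bigotimes_{r=1}^k\psi(U_r^{-1}\,\cdot\,)\in L^2(\mathrm U(d)^k)$$

have Gram matrix (9). Let $\Xi(D)$ be the average of $|\Gamma\rangle\langle\Gamma|$ over Haar-random $U_r$ conditioned on $U_1\cdots U_k=D$. As a continuous function of $D\in\mathrm U(d)$, it has Peter–Weyl components

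$$\Xi_\mu(D)=\int f_\mu\,|\Gamma\rangle\langle\Gamma|\;dU_1\cdots dU_k,\qquad f_\mu=d_\mu\chi_\mu(D^{-1}U_1\cdots U_k).$$

Let $G$ be convolution with $\psi$ in each variable. Then $G\succeq0$ and $\operatorname{tr}G^2=1$. Moreover, $\Xi_\mu=Gf_\mu G$, where $f_\mu$ acts by multiplication. Hölder's inequality gives

$$\|\Xi_\mu\|_1^2\le\|G^{1/2}\|_4^4\,\|G^{1/2}f_\mu G^{1/2}\|_2^2=\operatorname{tr}(Gf_\mu G\bar f_\mu)=c_\mu^k\,d_\mu^2 .$$

For the last equality, note that the trace is the quadratic form at $f_\mu$ of convolution with $\psi^2$ in each variable. Each of these $k$ convolutions multiplies $f_\mu$ by $c_\mu$, and the $L^2$ norm of $f_\mu$ is $d_\mu$.

Every $V_\mu$ with $|\mu|=j$ occurs in $(\mathbb C^d\oplus\overline{\mathbb C^d})^{\otimes j}$. Lemma 5 and the choice of $k$ therefore give

$$\sum_{|\mu|=j}\|\Xi_\mu(D)\|_1\le(2d)^j\,2^{-jk/2}\le32^{-j}.$$

In particular, $\sum_\mu\Xi_\mu$ converges uniformly to $\Xi$.

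Now draw the $\theta_j$ independently and uniformly from the $2m$ multiples of $\pi/m$. As a function of these phases, $\Xi_\mu$ is a trigonometric polynomial. By (F1), its frequencies have $\ell_1$ norm at most $|\mu|$.

Averaging against $\varsigma$ removes a frequency unless each of its $M'$ coordinates is congruent to $m$ modulo $2m$. Only components with $|\mu|\ge M'm$ survive, so

$$\|\mathbb E\,\varsigma\,\Xi(D)\|_1\le\sum_{j\ge M'm}32^{-j}\le16^{-M'm}. \tag{12}$$

### E. Proof of Theorem 2

Let $m=\lfloor1/(4\varepsilon)\rfloor$.

*Case $m\le d$.* By (12), condition (7) holds with $K=M'm$ and $\nu=2\beta_0d\kappa/k^2$. Since $\kappa\ge2k^3d$, we have $K\le d^2=\mathcal O(\nu)$. Then (8) gives

$$T=\Omega\big(\sqrt{\kappa M'md}\,/k\big).$$

*Case $m>d$.* Take $U_1=D$ and $U_2=\dots=U_k=I$, with each $\theta_j$ independent and uniform on $\{0,\pi/m\}$. Choose $\beta=m^2/(512\pi^2)$.

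The Gram matrix (9) now factorizes over $j$. Each factor consists of two states with overlap at least $e^{-1/512}$, and hence with trace distance at most $1/16$. The signed average in (7) is a tensor product, and its trace norm is the product of these distances.

Thus (7) holds with $K=M'$ and $\nu=2\beta\kappa/k^2=\Omega(K)$. Now (8) gives

$$T=\Omega\big(m\sqrt{\kappa M'}\,/k\big).$$

In both cases $T=\Omega\big(\sqrt{\kappa M'm(d+m)}/k\big)$. Substituting $d=\Omega(N/k^3)$, $M'=\Omega(M/k^3)$ and $k=\mathcal O(\log N)$ proves the theorem. ∎

## V. Conclusion

We have determined, up to logarithms, how many calls to an amplitude-encoded stack are needed for a Capon profile. The answer covers all parameters when $L=\mathcal O(N)$ and $M\le N$. It covers any number of looks for a single height or at fixed accuracy. At fixed loading and accuracy, one height costs $\widetilde\Theta(N)$ queries and all $N$ Rayleigh heights cost $\widetilde\Theta(N^{3/2})$.

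The saving has a price in space. The explicit circuit uses $\widetilde{\mathcal O}(M/\varepsilon)$ qubits in place of the logarithmic register of [2]. The bounds are also asymptotic and worst-case, and they do not imply a practical speedup for stacks of about ten tracks.

Two questions remain open. The first is to implement Schedule B with few gates. The second is to close the gap between Theorems 1 and 2 when both $L$ and $M/\varepsilon$ are much larger than $N+1/\varepsilon$.
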